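\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An averaging argument for the circumcenter extension of Moebius maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Moebius homeomorphism $f : \partial X \to \partial Y$ between
boundaries of complete, simply connected manifolds of curvature
$-b^2 \leq K \leq -1$, Biswas showed that its circumcenter extension is a
$(1,(1-\frac{1}{b})\log 2)$-quasi-isometry. We give a short, self-contained
proof, which bounds the error of the extension by the mean square of a visual
metric. The same inequality gives Biswas's constant $\log 2$ for general
CAT(-1) spaces. It also shows that the sharper constant requires neither
smoothness nor a lower curvature bound for $Y$.
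\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The boundary at infinity of a CAT(-1) space $X$ carries a visual metric
$\rho_x$ for each $x \in X$. The {\it cross-ratio}
$$
[\xi,\xi',\eta,\eta'] =
\frac{\rho_x(\xi,\eta)\,\rho_x(\xi',\eta')}{\rho_x(\xi,\eta')\,\rho_x(\xi',\eta)}
$$
of four distinct boundary points does not depend on $x$, and the {\it Moebius}
maps are those which preserve it. One would like to know whether a Moebius
homeomorphism $f : \partial X \to \partial Y$ must come from an isometric map
of $X$ to $Y$. Bourdon (\cite{Bou96}) proved this when $X$ is a rank one
symmetric space with maximal curvature $-1$. For proper, geodesically complete
spaces, Biswas extended $f$ to a quasi-isometry in \cite{Bis15}, and in
\cite{Bis24} identified this extension with a canonical map $\hat f$, the
{\it circumcenter extension}.

We give a common proof of the two theorems of \cite{Bis24}. As in that paper,
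boundaries are assumed to have at least four points. By a
$(1,c)$-quasi-isometry we mean a map with coarsely dense image which changes
distances by at most $c$.

\begin{theorem}\label{general}
Let $f : \partial X \to \partial Y$ be a Moebius homeomorphism, where $X$ and
$Y$ are proper, geodesically complete CAT(-1) spaces. Then $\hat f$ is a
$(1,\log 2)$-quasi-isometry with boundary map $f$, and
$d(\hat f(x),\hat f(x')) \leq 2\,d(x,x')^{1/2}$ whenever $d(x,x') \leq 1$.
\end{theorem}

The main theorem of \cite{Bis24} is the case of the next statement in which
$Y$, like $X$, is a manifold with $-b^2 \leq K \leq -1$.

\begin{theorem}\label{pinched}
Suppose in addition that $X$ is a complete, simply connected Riemannian
manifold with sectional curvatures $-b^2 \leq K \leq -1$, where $b \geq 1$.
Then $\hat f$ is a $(1,(1-\frac1b)\log 2)$-quasi-isometry. If moreover $Y$ is a
complete, simply connected manifold with $K \leq -1$, then $\hat f$ is onto; in
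particular its image is $\frac12(1-\frac1b)\log 2$-dense.
\end{theorem}

The point $y = \hat f(x)$ is chosen to make the maximum $e^M$ of the derivative
$d\rho_x/d\rho_y$ as small as possible, and the problem is to bound $M$. In
\cite{Bis24} a first variation argument produces two maximum points whose
comparison angle at $y$ is at least $\pi/2$. Their antipodes at $y$ are shown
to be minimum points and to be their antipodes at $x$ as well. The two
resulting pairs are then compared using both curvature bounds in both spaces.
The constant in Theorem \ref{general} is quoted from \cite{Bis15}.

We instead average over all pairs of maximum points. Convexity in $Y$ gives a
probability measure $\mu$ such that
$$
e^{2M} \leq 2\iint \rho_x^2 \,d\mu\,d\mu .
$$
The right side involves only the geometry of $X$. The integral is trivially at
most $1$, which gives Theorem \ref{general}. For pinched $X$ it is at most
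$2^{-1/b}$ by Jensen's inequality, which gives Theorem \ref{pinched}. No first
variation formula, matching of antipodes or angle in $Y$ is needed.

Several ingredients come from earlier work. The derivative of Section 2 and the
use of its supremum norm are from \cite{Bis15}. The convex functions of Section
3 are those of Alexander and Bishop (\cite{AB03}). Their use in this problem,
the computation giving H\"older continuity, and the comparison \eqref{angle}
are from \cite{Bis24}. We reprove what we need of these. Our measure is
obtained by the usual separation proof of the minimax theorem (\cite{Fan53}).
Averaging over pairs of extremal points is the classical device behind the
theorems of Jung and Kirszbraun, adapted to curved spaces by Lang and Schroeder
(\cite{LS97a}, \cite{LS97b}). Surjectivity is a standard application of
Brouwer's theorem.

We end with the closest later work, none of which is used here. For two pinched
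manifolds, a balanced measure on the set of maximum points appears in Biswas's
preprint \cite{Bis17} on $p$-barycenters (see also \cite[Section 3]{Bis18a}).
The main theorem there states that $\hat f$ is a $\sqrt b$-bi-Lipschitz
homeomorphism, which includes surjectivity. For pinched surfaces, $\hat f$ is
shown to be an isometry in \cite{Bis18b}. Incerti-Medici (\cite{IM20}) extends
the construction of $\hat f$ to a class of Hadamard manifolds.

\section{Visual metrics and the derivative of a Moebius map}

We first recall some standard facts, for which see \cite{Bou95},
\cite[II.8]{BH99} and \cite[Chapter 3]{BS07}. Let $X$ be a proper, geodesically
complete CAT(-1) space, with compactification $\overline X = X \cup \partial X$.
The Gromov product $(a|a')_x = \frac12(d(x,a)+d(x,a')-d(a,a'))$ extends to a
continuous function $\overline X \times \overline X \to [0,\infty]$, which is
infinite exactly on the diagonal of $\partial X$. Thus
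$a \to \xi \in \partial X$ if and only if $(a|\xi)_x \to \infty$. We put
$$
\rho_x = e^{-(\cdot|\cdot)_x} : \overline X \times \overline X \to [0,1],
\qquad
B(z,x,\xi) = \lim_{a \to \xi}\,\bigl(d(z,a)-d(x,a)\bigr).
$$
For $x,z \in X$ and distinct $\xi,\eta \in \partial X$, the definitions give
\begin{align}
2(z|\xi)_x &= d(z,x) - B(z,x,\xi), \label{mixed}\\
2(\xi|\eta)_{z} - 2(\xi|\eta)_x &= B(z,x,\xi) + B(z,x,\eta). \label{base}
\end{align}
Since geodesics extend, $\|B(z,x,\cdot)\|_\infty = d(z,x)$, and for each
$\xi \in \partial X$ there is an $\eta \in \partial X$ with
$\rho_x(\xi,\eta)=1$.

From now on $X,Y,f$ are as in Theorem \ref{general}. We use $f$ to identify
$\partial X$ and $\partial Y$ with a single compact space $Z$.

\begin{lemma}\label{derivative}
For $x \in X$ and $y \in Y$ there is a continuous function $u_{x,y}$ on $Z$ (the
logarithm of the derivative $d\rho_x/d\rho_y$) such that
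\begin{equation}\label{gmv}
\rho_x(\xi,\eta)^2 = e^{u_{x,y}(\xi)+u_{x,y}(\eta)}\rho_y(\xi,\eta)^2
\qquad (\xi,\eta \in Z).
\end{equation}
These functions satisfy $\max u_{x,y} = \|u_{x,y}\|_\infty$ and
\begin{equation}\label{cocycle}
u_{x',y'} - u_{x,y} = B(y',y,\cdot) - B(x',x,\cdot).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} For distinct $\xi,\eta,\zeta \in Z$ put
$q(\xi,\eta) = (\xi|\eta)_y - (\xi|\eta)_x$ and
$$
u_{x,y}(\xi) = q(\xi,\eta) + q(\xi,\zeta) - q(\eta,\zeta).
$$
Equality of the cross-ratios says that $q(\xi,\zeta)-q(\eta,\zeta)$ does not
depend on $\zeta$. So $u_{x,y}(\xi)$ is independent of $\zeta$, and by symmetry
of $\eta$. The formula shows that $u_{x,y}$ is continuous and that
$u_{x,y}(\xi)+u_{x,y}(\eta) = 2q(\xi,\eta)$, which is \eqref{gmv}. Together
with \eqref{base} it gives \eqref{cocycle}. Finally, given $\xi$, choose $\eta$
with $\rho_x(\xi,\eta)=1$. Since $\rho_y \leq 1$, \eqref{gmv} gives
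$-u_{x,y}(\xi) \leq u_{x,y}(\eta) \leq \max u_{x,y}$. $\diamond$

\medskip

Write $D(x,y) = \|u_{x,y}\|_\infty$. Taking norms in \eqref{cocycle}, we get
\begin{align}
|D(x',y') - D(x,y)| &\leq d(x,x') + d(y,y'), \label{lip}\\
|d(y,y') - d(x,x')| &\leq D(x,y) + D(x',y'). \label{qi}
\end{align}

\section{$\mathcal F(-1)$-convex functions and the circumcenter extension}

A positive function $h$ on $Y$ is {\it $\mathcal F(-1)$-convex} if, for every
geodesic segment $\gamma : [0,\ell] \to Y$,
\begin{equation}\label{convex}
h(\gamma(t))\sinh \ell \leq h(\gamma(0))\sinh(\ell-t) + h(\gamma(\ell))\sinh t
\qquad (0 \leq t \leq \ell).
\end{equation}
This condition passes to limits, suprema and integrals. It implies convexity
along geodesics, because $\sinh t/\sinh \ell \leq t/\ell$.

In the hyperbolic plane $\cosh d(\cdot,a)$ satisfies \eqref{convex} with
equality, so in $Y$ it is $\mathcal F(-1)$-convex by the CAT(-1) inequality.
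Multiplying by $2e^{-d(y,a)}$ and letting $a \to \xi$ shows the same for
$e^{B(\cdot,y,\xi)}$. Hence, by \eqref{cocycle}, each function
$z \mapsto e^{u_{x,z}(\xi)}$ is $\mathcal F(-1)$-convex, and so is their
supremum $z \mapsto e^{D(x,z)}$.

\begin{lemma}\label{growth}
If an $\mathcal F(-1)$-convex function $h$ attains its minimum at $y$, then
$h(z) \geq h(y)\cosh d(y,z)$ for all $z \in Y$.
\end{lemma}

\noindent{\bf Proof:} Apply \eqref{convex} to the segment from $y$ to $z$. As
$h(\gamma(t)) \geq h(y)$, we obtain
$h(z)\sinh t \geq h(y)(\sinh \ell - \sinh(\ell-t))$. Divide by $t$ and let
$t \to 0$. $\diamond$

\medskip

The function $D(x,\cdot)$ is continuous by \eqref{lip} and proper by
\eqref{qi}. It therefore has a minimum point, which is unique by Lemma
\ref{growth}. We denote this point by $\hat f(x)$, and put
$$
M(x) = D(x,\hat f(x)).
$$

This is the circumcenter extension. Indeed, in \cite{Bis24} a geodesic line
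$\gamma$ in $X$ with $\gamma(0)=x$ is sent to the line in $Y$ with the same
endpoints, whose origin $p_\gamma$ is fixed by the condition
$u_{x,p_\gamma}(\gamma(\infty))=0$. The value of the extension at $x$ is the
asymptotic circumcenter of these lines, defined as the minimum point of
$z \mapsto \sup_\gamma e^{B(z,p_\gamma,\gamma(\infty))}$. By \eqref{cocycle}
the exponent equals $u_{x,z}(\gamma(\infty))$, so this function is
$e^{D(x,z)}$.

\section{Averages of visual metrics and the quasi-isometry constants}

Both theorems rest on the following inequality.

\begin{prop}\label{key}
For each $x \in X$ there is a probability measure $\mu$ on $Z$ such that
$$
e^{2M(x)} \leq 2\iint \rho_x(\xi,\eta)^2 \,d\mu(\xi)\,d\mu(\eta).
$$
\end{prop}

\noindent{\bf Proof:} Let $y = \hat f(x)$ and $M = M(x)$. In the space $C(Z)$ of
real continuous functions, consider
$$
U = \{g : \max g < e^M\}, \qquad
V = \{g : g \geq e^{u_{x,z}} \hbox{ for some } z \in Y\}.
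$$
These sets are disjoint by the definition of $M$. The set $U$ is open and
convex, and $V$ is convex because every $z \mapsto e^{u_{x,z}(\xi)}$ is convex
along geodesics. By the Hahn--Banach theorem there is a nonzero finite signed
measure $\mu$ with $\sup_U \int g\,d\mu \leq \inf_V \int g\,d\mu$. Since $U$
contains all nonpositive functions, $\mu$ is positive, and we normalize it to
have mass one. Since $U$ contains all constants less than $e^M$,
$$
h(z) := \int e^{u_{x,z}}\,d\mu \geq e^M \qquad \hbox{for all } z \in Y.
$$

But $u_{x,y} \leq M$. So $u_{x,y} = M$ holds $\mu$-almost everywhere, and $h$
attains its minimum $e^M$ at $y$. By \eqref{cocycle} and Lemma \ref{growth},
$$
\int e^{B(z,y,\xi)}\,d\mu(\xi) = \frac{h(z)}{h(y)} \geq \cosh d(y,z)
\geq \frac12 e^{d(y,z)}.
$$
By \eqref{mixed} this says that $\int \rho_y(z,\xi)^2\,d\mu(\xi) \geq \frac12$
for all $z \in Y$. By continuity the same holds with $z$ replaced by any
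$\eta \in Z$. Integrating in $\eta$ and using \eqref{gmv}, we conclude that
$$
\iint \rho_x^2\,d\mu\,d\mu = e^{2M}\iint \rho_y^2\,d\mu\,d\mu
\geq \frac12 e^{2M}. \qquad \diamond
$$

\medskip

\noindent{\bf Proof of Theorem \ref{general}:} Since $\rho_x \leq 1$,
Proposition \ref{key} gives $M(x) \leq \frac12\log 2$. By \eqref{qi}, $\hat f$
changes distances by at most $\log 2$. Exchanging $X$ and $Y$ only changes the
sign of $u_{x,y}$, so for each $y \in Y$ there is likewise an $x$ with
$D(x,y) \leq \frac12\log 2$. Then $d(\hat f(x),y) \leq \log 2$ by \eqref{qi},
so the image is coarsely dense.

Fix $o \in X$. By \eqref{cocycle}, $B(\hat f(x),\hat f(o),\xi)$ and
$B(x,o,\xi)$ differ by at most $\log 2$. By \eqref{mixed}, so do
$(\hat f(x)|\xi)_{\hat f(o)}$ and $(x|\xi)_o$. Hence $\hat f(x) \to \xi$ as
$x \to \xi \in Z$, that is, $\hat f$ has boundary map $f$.

Finally let $x,x' \in X$, labelled so that $M(x') \leq M(x)$. Lemma
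\ref{growth} and \eqref{lip} give
$$
\cosh d(\hat f(x),\hat f(x')) \leq e^{D(x,\hat f(x'))-M(x)}
\leq e^{d(x,x')+M(x')-M(x)} \leq e^{d(x,x')}.
$$
The H\"older bound follows, as $\cosh s \geq 1+s^2/2$ and $e^t \leq 1+2t$ for
$0 \leq t \leq 1$. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{pinched}:} Fix $x \in X$, and let
$v_\xi \in T_xX$ be the unit vector pointing to $\xi$. For $\xi \neq \eta$ let
$\theta$ be the angle between $v_\xi$ and $v_\eta$, and let
$d_t = d(\exp_x tv_\xi, \exp_x tv_\eta)$. By Toponogov's theorem, $d_t$ is at
most the corresponding distance in constant curvature $-b^2$, that is,
$\sinh(bd_t/2) \leq \sinh(bt)\sin(\theta/2)$. Since
$t - d_t/2 \to (\xi|\eta)_x$ as $t \to \infty$, we get
\begin{equation}\label{angle}
\rho_x(\xi,\eta)^{2b} \leq \sin^2\frac{\theta}{2}
= \frac{1-\langle v_\xi,v_\eta\rangle}{2},
\end{equation}
which also holds for $\xi=\eta$. For the measure $\mu$ of Proposition
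\ref{key}, Jensen's inequality now gives
$$
\left(\frac{e^{2M(x)}}{2}\right)^{b}
\leq \iint \rho_x^{2b}\,d\mu\,d\mu
\leq \frac12 - \frac12\left\|\int v_\xi\,d\mu(\xi)\right\|^2
\leq \frac12 .
$$
Thus $M(x) \leq \frac12(1-\frac1b)\log 2$, and by \eqref{qi} the quasi-isometry
$\hat f$ changes distances by at most $(1-\frac1b)\log 2$.

Suppose that $Y$ is a manifold too. By Theorem \ref{general}, $\hat f$ and $f$
together form a continuous map from the closed ball $\overline X$ to
$\overline Y$. If this map missed a point $y \in Y$, we could follow it by the
radial projection $\overline Y \setminus \{y\} \to \partial Y$ and then by
$f^{-1}$. This would retract $\overline X$ onto its boundary sphere, contrary to
Brouwer's theorem. So $\hat f$ is onto. $\diamond$

\end{document}
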